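# Site-resolved linear equivalence of nonlinear recurrent neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The covariance matrix of a large nonlinear recurrent network with i.i.d. couplings is known to be close to that of a linear network driven by independent noise. The cross covariances have size $N^{-1/2}$, and the error is $N^{-1}$. We construct a linear network whose error is $N^{-3/2+o(1)}$. Each of its units has its own transfer function and noise covariance, determined by closed equations from the couplings and the single-unit dynamics. We prove this for smooth odd units, at any coupling strength, on any fixed time interval. The couplings may be symmetric, partially symmetric, multi-population, rotationally invariant, low-rank, or products of random matrices. A solvable example shows that the exponent is sharp. For partially symmetric Gaussian couplings, we also prove a closed formula with site-independent parameters that is accurate in operator norm.

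## I. Introduction

Large-scale neural recordings are commonly summarized by the covariance matrix of the activities. For a noise-driven linear network, this matrix is an explicit function of the couplings $\mathbf J$, and random matrix theory gives its spectrum [4]. For a nonlinear network, dynamical mean-field theory (DMFT) describes single units [5], and a two-site cavity calculation gives the variance of the cross covariances [6]. Neither gives the matrix itself.

Shen and Hu [2] proposed that the matrix equals that of a linear network with the same couplings, in which all units share a transfer function and noise spectrum taken from DMFT. Clark [1] derived this *linear equivalence* by a cavity method, and Wakhloo [3] derived it diagrammatically. The result of Ref. [1] is an off-diagonal root-mean-square (RMS) error of order $N^{-1}$, or an error of order one in Frobenius norm. It requires i.i.d. couplings and assumes that a formal sum over diagrams can be estimated term by term. Structured couplings, and symmetric couplings in particular, are posed there as an open problem.

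Here we reduce the error by a further factor of $N^{-1/2}$, so that its Frobenius norm tends to zero. We also remove the i.i.d. restriction and the formal summation. The idea is to let each unit keep its own cavity parameters. Once these are treated self-consistently, the remaining terms at order $N^{-1}$ vanish by sign-flip symmetry.

The rest of **Sec. I** defines the model and states the main theorem. **Section II** sets up the cavity method and states two properties, which are proved in the appendices. **Section III** derives linear equivalence from them, and **Sec. IV** shows that the parameters are determined by the closed equations. **Section V** treats partially symmetric couplings, **Sec. VI** proves sharpness, and **Sec. VII** discusses related work and limitations. The paper contains no simulations.

### A. Model and dynamics

On a fixed interval $0\le t\le T$, the activities obey

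$$\phi_i(t)=F_i[\eta_i,z_i](t),\qquad \eta_i(t)=\sum_{j=1}^N J_{ij}\phi_j(t).\tag{1}$$

The $z_i$ are independent standard Gaussian vectors that encode the initial conditions and external drives. Their dimension may be infinite, as for white noise. We write $\langle\cdots\rangle$ for the average over the $z_i$ at fixed $\mathbf J$.

The functionals $F_i$ may differ between units. They satisfy two conditions.

- **Oddness.** $F_i[-\eta,-z]=-F_i[\eta,z]$.
- **Causality and smoothness.** For all $m,n\ge0$, the derivative $\partial_z^n\,\delta^mF_i(t)/\delta\eta(s_1)\cdots\delta\eta(s_m)$ is a function of the times that vanishes unless all $s_a\le t$. Its norm as an $n$-linear form is at most a constant $L_{m+n}$.

The main example is the Sompolinsky–Crisanti–Sommers (SCS) model, $\phi=f(x)$ with $\dot x=-x+\eta+\xi$. Here $f$ is $\tanh$ or erf, and the initial condition and drive are centered Gaussian. The drive may be zero.

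We call the couplings *admissible* if, for constants $K$ and $\kappa$, they satisfy three conditions.

- **Bounded norm.** $\|\mathbf J\|_{\rm op}\le K$.
- **Sign invariance.** $\boldsymbol\sigma\mathbf J\boldsymbol\sigma$ has the same law as $\mathbf J$ for every diagonal sign matrix $\boldsymbol\sigma$ of determinant one.
- **Concentration.** The law of $\sqrt N\mathbf J$ satisfies the log-Sobolev inequality $\mathrm{Ent}(U^2)\le2\kappa\,\mathbb E\|\nabla U\|^2$.

Our results also hold if $\mathbf J$ equals an admissible matrix outside an event of probability $O(e^{-cN})$. This includes:

- centered Gaussian couplings with independent pairs $(J_{ij},J_{ji})$, any variances of order at most $1/N$, and any reciprocal correlations;
- i.i.d. couplings with a symmetric log-Sobolev law, such as the uniform law;
- $\mathbf O\mathbf B\mathbf O^T$ and $\mathbf O\mathbf B\mathbf O'^T$, with $\mathbf B$ any matrix of bounded norm and $\mathbf O,\mathbf O'$ independent Haar rotations;
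- rank-one matrices $\mathbf u\mathbf v^T/N$ with i.i.d. centered Gaussian pairs $(u_i,v_i)$;
- finite sums and products of independent matrices of these kinds.

Indeed, log-Sobolev inequalities pass to product measures and Lipschitz images, and one holds on $SO(N)$ with constant $O(1/N)$ [15, Ch. 5]. The norm bound is enforced by nearest-point projection onto a norm ball, which is 1-Lipschitz and commutes with sign changes.

### B. Covariance and response matrices, single-site problem

We treat two-time kernels as operators on $[0,T]$. Products are compositions, $I$ is the identity, and transposition exchanges both sites and times. Matrix norms are taken at fixed times. Some kernels contain a multiple of $\delta(t-s)$. This part is always a known function of $\mathbf J$, and bounds refer to the remainder. Constants $c$ may change from line to line and do not depend on $N$.

We often use the *Volterra bound*: if $a$ is causal and $\|a(t,s)\|_{\rm op}\le c$, then the kernel of $(I-a)^{-1}-I$ is bounded by $ce^{cT}$.

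Let $\mathbf R$ be diagonal, with entries $R_i=\delta F_i/\delta\eta_i$. The covariance matrix, the response to inputs, and the response to additive perturbations of the outputs are

$$\mathbf C=\langle\boldsymbol\phi\boldsymbol\phi^T\rangle,\qquad \mathbf S=\langle(I-\mathbf{RJ})^{-1}\mathbf R\rangle,\qquad \mathbf G=\langle(I-\mathbf{RJ})^{-1}\rangle=I+\mathbf{SJ}.\tag{2}$$

The single-site problem for unit $i$ has parameters $\theta_i=(A_i,\Sigma_i)$. The self-interaction $A_i$ is $J_{ii}I$ plus a bounded causal kernel, and $\Sigma_i$ is a bounded covariance kernel. The problem is

$$\phi=F_i[\eta,z],\qquad \eta=X+A_i\phi,\qquad X\sim\mathcal{GP}(0,\Sigma_i),\tag{3}$$

with $X$ independent of $z$. We denote its average by $\langle\cdots\rangle_i$ and set $S_i=\langle\delta\phi/\delta X\rangle_i$ and $C_i=\langle\phi\phi^T\rangle_i$. A linear unit has the same $S_i$ and $C_i$ if its transfer function and noise covariance are

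$$\Lambda_i=(I+S_iA_i)^{-1}S_i,\qquad D_i=(I+S_iA_i)^{-1}\,(C_i-S_i\Sigma_iS_i^T)\,(I+S_iA_i)^{-T}.\tag{4}$$

To see this, define the residual $\Delta=\phi-\Lambda_i\eta=(I+S_iA_i)^{-1}(\phi-S_iX)$. Its mean response to $X$ vanishes, so Gaussian integration by parts gives $\langle\Delta X^T\rangle_i=0$. Hence

$$\langle\delta\Delta/\delta X\rangle_i=0,\qquad\langle\Delta\Delta^T\rangle_i=D_i,\qquad\langle\phi\Delta^T\rangle_i=(I+S_iA_i)D_i.\tag{5}$$

Since $\eta=(I-A_i\Lambda_i)^{-1}(X+A_i\Delta)$ and $(I-A_i\Lambda_i)^{-1}=I+A_iS_i$, we also have

$$\langle\eta\eta^T\rangle_i=(I-A_i\Lambda_i)^{-1}(\Sigma_i+A_iD_iA_i^T)(I-A_i\Lambda_i)^{-T}.\tag{6}$$

### C. Site-resolved ansatz

Collect the $\Lambda_i$ and $D_i$ into diagonal matrices. The linear network is $\boldsymbol\phi=\boldsymbol\Lambda\mathbf J\boldsymbol\phi+\boldsymbol\Delta$, where the $\Delta_i$ are independent with covariances $D_i$. We require each $\theta_i$ to be the cavity parameter of site $i$ in this linear network.

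> **Site-resolved ansatz.**
> $$\bar{\mathbf C}=\mathbf M\mathbf D\mathbf M^T,\qquad \mathbf M=(I-\boldsymbol\Lambda\mathbf J)^{-1},\tag{7}$$
> $$A_i=J_{ii}I+\mathbf a_i^T\mathbf M^{(i)}\boldsymbol\Lambda^{(i)}\mathbf b_i,\qquad \Sigma_i=\mathbf a_i^T\bar{\mathbf C}^{(i)}\mathbf a_i.\tag{8}$$
> Here $\mathbf a_i$ and $\mathbf b_i$ are row and column $i$ of $\mathbf J$ without the diagonal element. The superscript $(i)$ means that unit $i$ is deleted from the linear network.

Equations (3), (4), (7), and (8) are closed. They use no measurement of the nonlinear network and make no reference to the law of $\mathbf J$.

> **Theorem 1.** Let $\mathbf J$ be admissible, and fix $T,\gamma,q>0$. For all large $N$ and each $t,s\in[0,T]$, the following holds with probability at least $1-N^{-q}$ over $\mathbf J$. The closed equations have exactly one bounded solution, and
> $$\|\mathbf C(t,s)-\bar{\mathbf C}(t,s)\|_F+\|\mathbf S(t,s)-(\mathbf M\boldsymbol\Lambda)(t,s)\|_F\le N^{-1/2+\gamma}.\tag{9}$$

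The RMS error is therefore $N^{-3/2+o(1)}$ off the diagonal and $N^{-1+o(1)}$ on it, compared with $N^{-1}$ and $N^{-1/2}$ in Ref. [1]. By Weyl's inequality, every eigenvalue of the equal-time covariance matrix, including the largest, is predicted to within $N^{-1/2+o(1)}$. A Frobenius error of order one does not give this.

The expansions of Ref. [1] are also made at a fixed burn-in time. The stationary state is then reached by assuming that the limits of long time and large $N$ commute. If that exchange is granted at the present precision, the equations become algebraic at each frequency:

$$\Lambda_i=\frac{S_i}{1+S_iA_i},\qquad D_i=\frac{C_i-|S_i|^2\Sigma_i}{|1+S_iA_i|^2},\qquad\bar{\mathbf C}(\omega)=\mathbf M(\omega)\mathbf D(\omega)\mathbf M(\omega)^\dagger.$$

We do not prove this exchange, and none of our theorems uses it.

## II. Cavity method

Put $\varepsilon=N^{-1/2}$. We write $Y\prec\varepsilon^n$, or $Y=O_\prec(\varepsilon^n)$, if

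$$(\mathbb E|Y|^p)^{1/p}\le c_{p,\gamma}N^\gamma\varepsilon^n\quad\text{for all }p\ge2,\ \gamma>0,$$

uniformly in sites and times. Here $\mathbb E$ averages over both $\mathbf J$ and the noise. Such bounds multiply, and they are preserved by conditional averages and time integrals.

Fix a site $k$ and clamp its activity to a trajectory $u$ with $|u|\le L_0$. The other units form the reservoir, whose noise is $\zeta=(z_l)_{l\ne k}$. Let $\boldsymbol\phi[u]$ be the resulting activity vector, with $k$th component $u$. At $u=0$, define

$$\boldsymbol\phi^0=\boldsymbol\phi[0],\qquad\mathsf V=\frac{\delta\boldsymbol\phi}{\delta u},\qquad\mathsf W=\frac{\delta^2\boldsymbol\phi}{\delta u^2},$$
$$X=(\mathbf J\boldsymbol\phi^0)_k,\qquad\mathsf A=(\mathbf J\mathsf V)_k,\qquad\mathsf B=(\mathbf J\mathsf W)_k.$$

Thus $X$ is the cavity field and $\mathsf A$ is the reverberation kernel. All six variables are independent of $z_k$. Under $\zeta\to-\zeta$, the variables $\mathsf V$ and $\mathsf A$ are even, and the other four are odd.

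The *exact cavity parameters* are

$$\theta_k^0=(A_k^0,\Sigma_k^0)=(\langle\mathsf A\rangle,\langle XX^T\rangle).$$

They are bounded by a deterministic constant, by the Volterra bound and the Gaussian Poincaré inequality.

For a unit vector $\mathbf v$, which may depend on $\mathbf J$, put $Y_0=\mathbf v\cdot\boldsymbol\phi^0$, $Y_1=\mathbf v\cdot\mathsf V$, and $Y_2=\mathbf v\cdot\mathsf W$, all at fixed times.

> **Property 1 (expansion).**
> $$\sup_u\big\|\boldsymbol\phi[u]-\boldsymbol\phi^0-\mathsf Vu-\tfrac12\mathsf W[u,u]\big\|\prec\varepsilon^2,\qquad\sup_u\Big\|\frac{\delta\boldsymbol\phi[u]}{\delta u}-\mathsf V-\mathsf W[u,\cdot]\Big\|\prec\varepsilon^2.\tag{10}$$
> Moreover, $Y_0\prec1$ and $\mathsf B\prec\varepsilon^2$, while $Y_1-\langle Y_1\rangle$, $Y_2$, and $\mathsf A-A_k^0$ are all $\prec\varepsilon$.

Now solve the dynamics in Eq. (3) with the actual cavity field $X$, with $\mathsf A$ in place of $A_k$, and with $z=z_k$. A *local function* $\Psi(X,\mathsf A,z_k)$ is a finite product of the resulting quantities $X$, $\phi$, $\mathsf A\phi$, $\delta\phi/\delta X$, and $(\delta\phi/\delta X)\mathsf A$ at fixed times.

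> **Property 2 (decoupling).** For every local function, with $\langle\cdots\rangle_k$ evaluated at $\theta_k^0$,
> $$\langle\Psi\rangle=\langle\Psi\rangle_k+O_\prec(\varepsilon^2),\tag{11a}$$
> $$\langle\Psi Y_0\rangle=\langle\delta\Psi/\delta X\rangle_k\cdot\langle XY_0\rangle+O_\prec(\varepsilon^2),\tag{11b}$$
> $$\langle\Psi Y_1\rangle=\langle\Psi\rangle_k\langle Y_1\rangle+O_\prec(\varepsilon^2),\tag{11c}$$
> $$\langle\Psi Y_2\rangle=O_\prec(\varepsilon^2).\tag{11d}$$

The dot denotes integration over time arguments. By linearity, Property 2 extends to time integrals of local functions with bounded weights. The two properties are proved in Appendices C and D.

## III. Derivation of linear equivalence

In this section, all single-site quantities, and hence $\boldsymbol\Lambda$, $\mathbf D$, and $\mathbf M$, are evaluated at $\theta^0$. We omit the superscript.

**Dynamics of the cavity unit.** In the full network, $u=\phi_k$ and $\eta_k=(\mathbf J\boldsymbol\phi[u])_k$. The rows of $\mathbf J$ have norm at most $K$, so Property 1 gives

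$$\eta_k=X+\mathsf Au+O_\prec(\varepsilon^2),\qquad\delta\eta_k/\delta u=\mathsf A+O_\prec(\varepsilon^2).$$

The response of $u$ to a probe added to its input is $s_k=(I-R_k\,\delta\eta_k/\delta u)^{-1}R_k$. By the Volterra bound, $\phi_k$, $\eta_k$, and $s_k$ agree to $O_\prec(\varepsilon^2)$ with the local functions $\phi$, $X+\mathsf A\phi$, and $\delta\phi/\delta X$.

**Response matrices.** The chain rule gives the $k$th columns

$$\mathbf S_{\cdot k}=\Big\langle\frac{\delta\boldsymbol\phi[u]}{\delta u}\,s_k\Big\rangle,\qquad\mathbf G_{\cdot k}=\Big\langle\frac{\delta\boldsymbol\phi[u]}{\delta u}\Big(I+s_k\frac{\delta\eta_k}{\delta u}\Big)\Big\rangle.$$

Project on $\mathbf v$ and insert Eq. (10). The terms containing $\mathsf W$ are negligible by Eq. (11d), and those containing $\mathsf V$ factorize by Eq. (11c). We may choose $\mathbf v$ along the error, so in Euclidean norm

$$\mathbf S_{\cdot k}=\langle\mathsf V\rangle S_k+O_\prec(\varepsilon^2),\qquad\mathbf G_{\cdot k}=\langle\mathsf V\rangle(I+S_kA_k)+O_\prec(\varepsilon^2).\tag{12}$$

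**Residuals.** Let $\Delta_k=\phi_k-\Lambda_k\eta_k$ be the residual in the full network. Insert Eq. (10) into $\langle(\mathbf v\cdot\boldsymbol\phi)\Delta_k\rangle$. By Eq. (11b), the term containing $\boldsymbol\phi^0$ is proportional to $\langle\delta\Delta/\delta X\rangle_k$, which is zero. The term containing $\mathsf W$ is again negligible. Equations (11c) and (5) evaluate the remaining term:

$$\langle\boldsymbol\phi\,\Delta_k^T\rangle=\langle\mathsf V\rangle(I+S_kA_k)D_k+O_\prec(\varepsilon^2).\tag{13}$$

**Error propagation.** Since $S_k=(I+S_kA_k)\Lambda_k$, we can eliminate $\langle\mathsf V\rangle$ from Eqs. (12) and (13). Using $\boldsymbol\Delta=(I-\boldsymbol\Lambda\mathbf J)\boldsymbol\phi$, we obtain

$$\mathbf S=\mathbf G\boldsymbol\Lambda+\mathcal E_1,\qquad\mathbf C(I-\boldsymbol\Lambda\mathbf J)^T=\mathbf G\mathbf D+\mathcal E_2.$$

Each error matrix has $N$ columns of norm $\prec\varepsilon^2$, so its Frobenius norm is $\prec\varepsilon$. The exact identity $\mathbf G=I+\mathbf{SJ}$ then gives $\mathbf G=\mathbf M+\mathcal E_1\mathbf{JM}$. The kernels of $\mathbf M$, $\boldsymbol\Lambda$, and $\mathbf D$ are bounded in operator norm, and therefore

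$$\|\mathbf G-\mathbf M\|_F+\|\mathbf S-\mathbf M\boldsymbol\Lambda\|_F+\|\mathbf C-\mathbf{MDM}^T\|_F\prec\varepsilon.\tag{14}$$

This is the required estimate, but with $\theta^0$ in place of the solution of the closed equations.

## IV. Self-consistent equations

Let $\mathcal F(\theta)$ be the right-hand side of Eq. (8). We show that $\theta^0$ is nearly a fixed point of $\mathcal F$ and that an exact fixed point lies close to it.

**Cavity parameters from diagonal elements.** Write $\mathcal F(\theta)_i=(A_i',\Sigma_i')$. In the linear network, $\eta_i=X_i+A_i'\phi_i$, where $X_i$ has covariance $\Sigma_i'$ and is independent of $\Delta_i$. Thus $\eta_i=(I-A_i'\Lambda_i)^{-1}(X_i+A_i'\Delta_i)$. Comparison with $\boldsymbol\eta=\mathbf{JM}\boldsymbol\Delta$ gives

$$\begin{aligned}w_i&:=(\mathbf{JM})_{ii}=(I-A_i'\Lambda_i)^{-1}A_i',\\ n_i&:=(\mathbf J\bar{\mathbf C}\mathbf J^T)_{ii}=(I-A_i'\Lambda_i)^{-1}(\Sigma_i'+A_i'D_iA_i'^T)(I-A_i'\Lambda_i)^{-T}.\end{aligned}\tag{15}$$

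These relations invert to

$$A_i'=(I+w_i\Lambda_i)^{-1}w_i,\qquad\Sigma_i'=(I+w_i\Lambda_i)^{-1}n_i(I+w_i\Lambda_i)^{-T}-A_i'D_iA_i'^T.\tag{16}$$

By the Volterra bound, these expressions are Lipschitz on bounded sets of kernels.

**Approximate fixed point.** Take $\theta=\theta^0$. Multiplying Eq. (12) by row $k$ of $\mathbf J$ gives

$$(\mathbf{JG})_{kk}=(I-A_k^0\Lambda_k)^{-1}A_k^0+O_\prec(\varepsilon^2).$$

By Eq. (11a), $(\mathbf{JCJ}^T)_{kk}=\langle\eta_k\eta_k^T\rangle$ equals the right-hand side of Eq. (6) to the same accuracy. By Eq. (14), these two diagonals differ from $(w_k)$ and $(n_k)$ by $O_\prec(\varepsilon)$ in the $\ell^2$ norm over sites. Applying Eq. (16), we find

$$\|\mathcal F(\theta^0)(t,s)-\theta^0(t,s)\|_{\ell^2}\prec\varepsilon.\tag{17}$$

**Stability.** Let $|\theta|_t=\sup_{r,s\le t}\|\theta(r,s)\|_{\ell^2}$. Suppose that the kernels of $\theta$ and $\tilde\theta$ are bounded by a common constant at every site. We claim that

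$$|\mathcal F(\theta)-\mathcal F(\tilde\theta)|_t\le c\iint_{[0,t]^2}\|\theta-\tilde\theta\|_{\ell^2}\le2cT\int_0^t|\theta-\tilde\theta|_r\,dr.\tag{18}$$

The derivatives of $\phi$ and $\delta\phi/\delta X$ with respect to $X$ and to the kernel of $A_i$ are bounded functions of their time arguments. A change in $A_i$ therefore changes $S_i$ and $C_i$ by at most a constant times its double time integral. The same is true for a change in $\Sigma_i$, by the Gaussian interpolation formula (A3).

In Eq. (4), each explicit occurrence of $A_i$ or $\Sigma_i$ lies between two bounded kernels. Hence $\Lambda_i$ and $D_i$ obey the same bound. The identity $\mathbf M-\tilde{\mathbf M}=\mathbf M(\boldsymbol\Lambda-\tilde{\boldsymbol\Lambda})\mathbf J\tilde{\mathbf M}$ transfers it to $\mathbf M$, $\mathbf M\boldsymbol\Lambda$, and $\bar{\mathbf C}$ in Frobenius norm. Taking diagonals and applying Eq. (16) proves Eq. (18).

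**Proof of Theorem 1.** Set $\theta^{n+1}=\mathcal F(\theta^n)$ and $d=\iint\|\theta^1-\theta^0\|_{\ell^2}$. By Eq. (17), $d\prec\varepsilon$. Both $\theta^0$ and $\theta^1$ are bounded by a deterministic constant $c_0$. As long as the iterates remain bounded by $c_0+1$, Eq. (18) gives

$$|\theta^{n+2}-\theta^{n+1}|_t\le c\,d\,\frac{(2cTt)^n}{n!}.$$

On the event $c\,d\,e^{2cT^2}\le1$, the iterates do remain so bounded, by induction, and they converge to a fixed point $\theta$. It satisfies $\iint\|\theta-\theta^0\|_{\ell^2}\le c'd$. Replacing $\theta^0$ by $\theta$ thus changes $\bar{\mathbf C}$ and $\mathbf M\boldsymbol\Lambda$ by at most $c''d$ in Frobenius norm.

Equation (14) and Markov's inequality now give Eq. (9). Uniqueness follows from Eq. (18) and Grönwall's inequality. ∎

## V. Partially symmetric couplings

Suppose that the units are identical and that the couplings are Gaussian, with independent pairs satisfying

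$$\mathbb EJ_{ij}^2=g^2/N,\qquad\mathbb EJ_{ij}J_{ji}=\rho g^2/N\qquad(i\ne j),\quad -1\le\rho\le1.$$

The diagonal elements are independent centered Gaussians of variance $O(1/N)$. The DMFT equations [7] are $\theta_\star=\mathcal G(\theta_\star)$, where $\mathcal G(A,\Sigma)=(\rho g^2S,\,g^2C)$. Substituting their solution into Eqs. (4) and (7) gives

$$\bar{\mathbf C}_\star=(I+\rho g^2S_\star^2-S_\star\mathbf J)^{-1}\,(C_\star-g^2S_\star C_\star S_\star^T)\,(I+\rho g^2S_\star^2-S_\star\mathbf J)^{-T}.\tag{19}$$

> **Theorem 2.** For every $g>0$ and $\rho\in[-1,1]$, and with the same probability as in Theorem 1,
> $$\|\mathbf C(t,s)-\bar{\mathbf C}_\star(t,s)\|_{\rm op}\le N^{-1/2+\gamma}.$$

At $\rho=0$, Eq. (19) is the two-time form of the ansatz of Refs. [1, 2]. The operator-norm bound implies their Frobenius precision up to a factor $N^{o(1)}$. At $\rho=1$, it gives linear equivalence for symmetric couplings.

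**Proof.** Let $\mathbf C^0$ and $\mathbf S^0$ be the covariance and response matrices of the reservoir with $u=0$. Then

$$\Sigma_k^0=\mathbf a_k^T\mathbf C^0\mathbf a_k,\qquad A_k^0=J_{kk}I+\mathbf a_k^T\mathbf S^0\mathbf b_k.$$

Both matrices are independent of $(\mathbf a_k,\mathbf b_k)$ and have bounded operator norm, outside an event of exponentially small probability. A quadratic form in $N^{-1/2}$-scaled Gaussian vectors with such a matrix is within $O_\prec(\varepsilon)$ of its mean, by the Hanson–Wright inequality [16]. The two means are $g^2N^{-1}\mathrm{Tr}\,\mathbf C^0$ and $\rho g^2N^{-1}\mathrm{Tr}\,\mathbf S^0$.

Restoring unit $k$ changes $\boldsymbol\phi$ by $O(1)$ in Euclidean norm and $\mathbf R$ by $O(1)$ in Frobenius norm. It therefore changes both normalized traces by $O(\varepsilon)$. By Eqs. (11a) and (12), the diagonal elements of $\mathbf C$ and $\mathbf S$ are $C_l$ and $S_l$ up to $O_\prec(\varepsilon^2)$. Also $J_{kk}\prec\varepsilon$, and the single-site quantities are Lipschitz in $J_{kk}$. Hence, for every $k$,

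$$\theta_k^0=\hat\theta+O_\prec(\varepsilon),\qquad\hat\theta=N^{-1}\sum_l\mathcal G(\theta_l^0).$$

The map $\mathcal G$ obeys the single-site version of Eq. (18), so $\mathcal G(\hat\theta)-\hat\theta\prec\varepsilon$. The iteration of Sec. IV then converges to the unique bounded solution $\theta_\star$. With a union bound over sites, it gives

$$\max_k\sup_{t,s}\big(|\Lambda_k-\Lambda_\star|+|D_k-D_\star|\big)\le N^{-1/2+\gamma/2}$$

with the required probability. Substitution into Eq. (14) proves the theorem. ∎

**Residual cross covariances.** The residual used in Ref. [1] is $\boldsymbol\phi-\Lambda_\star\boldsymbol\eta$. Let $\boldsymbol\Lambda'=\boldsymbol\Lambda-\Lambda_\star I$, with parameters evaluated at $\theta^0$. Since $(I-\Lambda_\star\mathbf J)\mathbf M=I+\boldsymbol\Lambda'\mathbf{JM}$, Eq. (14) shows that this residual has covariance

$$\mathbf D+\boldsymbol\Lambda'\mathbf{JMD}+(\boldsymbol\Lambda'\mathbf{JMD})^T,\tag{20}$$

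up to a Frobenius error $N^{-1/2+o(1)}$. Its cross covariances at order $N^{-1}$ thus come entirely from the variation of the transfer function between sites. Everything else is $N^{-3/2+o(1)}$ in RMS.

At $\rho=0$ we have $A_i\prec\varepsilon$, and expanding Eq. (4) gives

$$\Lambda_i=\langle R_i\rangle_i+\langle\tilde R_iA_i\tilde R_i\rangle_i+O_\prec(\varepsilon^2),\qquad\tilde R_i=R_i-\langle R_i\rangle_i.$$

Measuring the mean gain of each site captures only the first term. This is consistent with the finding in Ref. [1] that measured gains do not improve the exponent of the ansatz.

Reference [1] also reports an unexplained exponent near $-1.3$ for residual cross covariances in the undriven SCS model. We conjecture that this is a crossover from the $N^{-3/2}$ remainder to the explicit terms in Eq. (20). Testing this requires simulations.

## VI. Sharpness

Divide the units into equal groups $P$ and $Q$. For $j\in P$, let $\phi_j(t)=y_j=\sin z_j$ with $z_j$ scalar. For $i\in Q$, let $\phi_i(t)=\sin\int_0^t\eta_i$. The couplings from $P$ to $Q$ are independent $\mathcal N(0,1/N)$, and all others vanish. This network satisfies our assumptions.

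Let $\chi(x)=\langle\cos xy\rangle$ and $h_i=\prod_{l\in P}\chi(tJ_{il})$. Independence and symmetry of the $y_j$ give, for $i\in Q$ and $j\in P$,

$$C_{ij}(t,s)=-h_i\frac{\chi'(tJ_{ij})}{\chi(tJ_{ij})}=h_i\Big[m_2tJ_{ij}-\frac{\kappa_4}{6}t^3J_{ij}^3+O(|J_{ij}|^5)\Big].\tag{21}$$

Here $m_2=(1-e^{-2})/2$ is the variance of $y$. Its fourth cumulant is $\kappa_4=(3-4e^{-2}+e^{-8})/8-3m_2^2\ne0$.

For $j\in P$, we have $\Lambda_j=0$ and $D_j=m_2$. The ansatz therefore has the form $\bar C_{ij}=\alpha_iJ_{ij}$. No choice of $\alpha_i$ removes the component of $J_{ij}^3$ orthogonal to $J_{ij}$. By the law of large numbers, this component contributes a squared error of order $N^{-2}$ per row when $t>0$. Thus $\|\mathbf C-\bar{\mathbf C}\|_F\ge cN^{-1/2}$ with probability tending to one, and the exponent in Theorem 1 is sharp.

Moreover, $\log h_i=-\frac12m_2t^2\sum_lJ_{il}^2+O_\prec(N^{-1})$ fluctuates independently between rows at order $N^{-1/2}$. A single coefficient $\alpha$ for all of $Q$ leaves a Frobenius error of order one. Site dependence is therefore needed for the improvement.

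## VII. Discussion

**Relation to Clark.** We follow Ref. [1] in combining a cavity expansion with a residual. There, two units are removed and the covariance is estimated element by element. Here, one unit is removed and a whole column is estimated by projection on an arbitrary vector. Nothing in Secs. II–IV requires the couplings of the cavity unit to be independent of the reservoir, which is why structured ensembles are allowed.

Diagonal matrices of site-specific parameters also appear in the nonzero-mean theory of Ref. [1]. They depend on the mean input of each site and reduce to scalars under sign-flip symmetry, so they do not capture the variation used here.

**Relation to Shen and Hu and to Wakhloo.** Shen and Hu introduced the residual and found numerically that an ansatz with a frequency-dependent gain describes partially symmetric networks [2]. Theorem 2 proves a formula of this kind on finite intervals, with transfer function $(I+\rho g^2S_\star^2)^{-1}S_\star$. As described in Ref. [1], Wakhloo's resummation [3] gives the leading order for i.i.d. couplings.

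**Relation to adaptive mean-field methods.** Determining cavity parameters from a matched Gaussian model is the idea of the adaptive TAP method of Opper and Winther [8]. Related constructions include statistical DMFT for disordered electrons [9] and the extended Plefka expansion for stochastic dynamics [10]. Our closed equations are a dynamical version of this idea. What we add is their application to linear equivalence and the sharp error bound.

For the equilibrium Sherrington–Kirkpatrick model at high temperature, a resolvent formula for the covariance is known with Frobenius error of order one [11] and with vanishing operator-norm error [12].

**Limitations.** The constants grow with $T$, so we have not proved linear equivalence in a stationary chaotic state. We also assume odd units and log-Sobolev couplings. The nonzero-mean models of Ref. [1], and discrete coupling laws, are outside the theorems.

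## Appendix A: Gaussian identities

We use a moment inequality of Aida and Stroock [14]. If a measure satisfies $\mathrm{Ent}(U^2)\le2\kappa\,\mathbb E\|\nabla U\|^2$, then for $p\ge2$,

$$\|U-\mathbb EU\|_{L^p}\le c\sqrt{\kappa p}\,\|\nabla U\|_{L^p}.\tag{A1}$$

This applies to Gaussian noise in any dimension, and jointly to $\sqrt N\mathbf J$ and the noise.

Let $\zeta'$ be an independent copy of $\zeta$, and put $\zeta_\lambda=\lambda\zeta+\sqrt{1-\lambda^2}\,\zeta'$. Define

$$\Gamma(U,Y)=\int_0^1d\lambda\,\big\langle\nabla U(\zeta)\cdot(\nabla Y)(\zeta_\lambda)\big\rangle_{\zeta'}.$$

The Gaussian covariance identity states that $\mathrm{Cov}(U,Y)=\langle\Gamma(U,Y)\rangle$ [13]. The operation $\Gamma$ obeys the chain rule in its first argument. Its parity under $\zeta\to-\zeta$ is the product of the parities of its arguments.

Write $\mathcal DY=\Gamma(X,Y)$, which carries the time argument of $X$. For a smooth functional $\psi$,

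$$\langle\psi(X)Y\rangle=\langle\psi(X)\rangle\langle Y\rangle+\langle\psi'(X)\cdot\mathcal DY\rangle.\tag{A2}$$

Let $X^G$ be an independent centered Gaussian process with covariance $\Sigma$, and set $X_\lambda=\sqrt\lambda X+\sqrt{1-\lambda}\,X^G$. Differentiating in $\lambda$ and using Eq. (A2) gives

$$\langle\psi(X)\rangle-\langle\psi(X^G)\rangle=\frac12\int_0^1d\lambda\,\langle\psi''(X_\lambda)\cdot(\mathcal DX-\Sigma)\rangle.\tag{A3}$$

If $X$ is itself linear in $\zeta$, then $\mathcal DX$ is its covariance.

## Appendix B: Off-diagonal elements of propagators

Consider two copies of the reservoir at $u=0$, with the same couplings and with noises $\zeta$ and $\zeta_\lambda$. A *word of length $m$* is a product

$$\mathbf P=\mathbf J_0\mathbf E_1\mathbf J_1\cdots\mathbf E_m\mathbf J_m,\qquad\mathbf J_a\in\{\mathbf J,\mathbf J^T\}.$$

Each $\mathbf E_a$ is diagonal, with $k$th entry zero. Its other entries are either $R_l(t,s)$ in one of the copies, or $\partial_zF_l(t)\cdot\partial_zF_l(s)$ with one factor from each copy. All times are fixed. Let $\mu(\mathbf P)=\max_{i\ne j}|P_{ij}|$.

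> **Lemma 1.** For $p\ge\max(2,\log N)$, we have $\|\mu(\mathbf P)\|_{L^p}\le(c\sqrt p)^{m+1}\varepsilon$.

**Mean.** Replace $(\mathbf J,\zeta,\zeta')$ by $(\boldsymbol\sigma\mathbf J\boldsymbol\sigma,\boldsymbol\sigma\zeta,\boldsymbol\sigma\zeta')$, which has the same law. By oddness, $\boldsymbol\phi$ becomes $\boldsymbol\sigma\boldsymbol\phi$ and each $\mathbf E_a$ is unchanged. Thus $\mathbf P$ becomes $\boldsymbol\sigma\mathbf P\boldsymbol\sigma$. Flipping site $i$ and a third site different from $j$ shows that $\mathbb EP_{ij}=0$ for $i\ne j$.

**Gradient.** Since $\|\boldsymbol\phi(t)\|\le L_0\sqrt N$, differentiating the dynamics and using the Volterra bound gives

$$\|d\mathbf E_a\|_F\le c\big(\sqrt N\|d\mathbf J\|_F+\|d\zeta\|+\|d\zeta'\|\big).$$

Write $\mathbf P=\mathbf P^{<a}\mathbf E_a\mathbf P^{>a}$. Choose $c_1\ge1$ such that words of length $n$ have norm at most $c_1^{n+1}$. The gradient with respect to $(\sqrt N\mathbf J,\zeta,\zeta')$ satisfies

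$$\|\nabla P_{ij}\|\le c(m+1)c_1^m\varepsilon+c\sum_{a=1}^m\Big(\sum_l|P^{<a}_{il}|^2|P^{>a}_{lj}|^2\Big)^{1/2}.$$

In the inner sum, the terms $l\ne i$ contribute at most $\mu(\mathbf P^{<a})\|\mathbf P^{>a}\|_{\rm op}$. Since $i\ne j$, the term $l=i$ contributes at most $\|\mathbf P^{<a}\|_{\rm op}\,\mu(\mathbf P^{>a})$.

**Recursion.** Let $c_1^me_m$ be the supremum of $\|\mu(\mathbf P)\|_{L^p}$ over words of length $m$. Apply Eq. (A1) to each element. Taking the maximum over pairs costs a factor $N^{2/p}\le e^2$. Hence

$$e_m\le c\sqrt p\,\Big[(m+1)\varepsilon+\sum_{n<m}e_n\Big].$$

Induction gives $e_m+\varepsilon\le(1+c\sqrt p)^{m+1}\varepsilon$, which proves the lemma. ∎

Let $\mathsf G=(I-\mathbf{RJ})^{-1}$ and $\mathbf H=\mathrm{diag}(\partial_zF_l)$ in the reservoir, with $R_k=H_k=0$. Primes denote the second copy. The kernels

$$\mathbf J\mathsf G\qquad\text{and}\qquad\mathbf J\mathsf G\mathbf H\mathbf H'^T\mathsf G'^T\mathbf J^T\tag{B1}$$

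expand into time integrals of words. A term with $m\ge1$ factors of $\mathbf R$ from one resolvent is integrated over an ordered region of volume at most $T^{m-1}/(m-1)!$. Summing Lemma 1 with $p=\log N$ gives a bound $e^{c\sqrt{\log N}}\varepsilon$. Therefore, **the largest off-diagonal element of each kernel in Eq. (B1) is $\prec\varepsilon$**, uniformly in $\lambda$.

## Appendix C: Tree bounds and Property 1

**Trees.** The first variations of the clamped network are

$$d\boldsymbol\phi=\mathsf G(\mathbf e_k\,du+\mathbf H\,d\zeta),\qquad d\boldsymbol\eta=\mathbf J\,d\boldsymbol\phi.$$

By the chain rule, each higher derivative is a finite sum of rooted trees. A vertex is a sum over one site $l\ne k$ of a derivative of $F_l$ of order at least two. The edges carry the linear maps above.

An *expression* is obtained from $Y_0,Y_1,Y_2,X,\mathsf A,\mathsf B$ by repeated use of $\Gamma$, possibly followed by one derivative along a unit vector $e$ in noise space. Each use of $\Gamma$ adds one noise derivative to each of two disjoint trees and contracts these derivatives, which produces another tree. An expression is thus a finite sum of trees, averaged with bounded weights over correlated noise copies and integrated over intermediate times. Any two of the copies have the joint law of $(\zeta,\zeta_\lambda)$ for some $\lambda$.

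The *legs* of a tree are the roots of the original variables, their $u$-derivatives, and $e$. We call $\mathbf v$ and $e$ *generic legs*, and all others *cavity legs*. Thus $X$, $\mathsf A$, and $\mathsf B$ have one, two, and three cavity legs. The variable $Y_n$ has one generic leg and $n$ cavity legs. Each application of $\mathcal D$ adds one cavity leg.

> **Lemma 2.** An expression with two legs is bounded. One with three legs, at least one of them a cavity leg, is $\prec\varepsilon$. One with four legs, at least three of them cavity legs, is $\prec\varepsilon^2$. These bounds also hold for the supremum over $\mathbf v$ and $e$.

**Proof.** Fix the intermediate times, whose integration has bounded total weight. Every vertex is a sum over sites of bounded multilinear forms. Every internal edge has bounded operator norm. Every leg supplies a vector $x=(x_l)$ of bounded Euclidean norm. This settles the case of two legs.

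A $u$-leg supplies column $k$ of $\mathbf J\mathsf G$. A root at site $k$ reaches its first vertex either directly or through one noise contraction. It therefore supplies row $k$ of one of the kernels in Eq. (B1), up to a bounded factor at each site. Since vertices have $l\ne k$, every cavity leg satisfies $\|x\|_\infty\prec\varepsilon$.

A tree with three legs has one vertex. It is bounded by

$$c\sum_l|x^1_l||x^2_l||x^3_l|\le c\,\|x^1\|_\infty\|x^2\|\|x^3\|,$$

where $x^1$ is a cavity leg.

A tree with four legs has one vertex, or two vertices joined by an edge. In either case, for a suitable pairing of the legs, it is bounded by

$$c\,\Big(\sum_l|x^1_l|^2|x^2_l|^2\Big)^{1/2}\Big(\sum_l|x^3_l|^2|x^4_l|^2\Big)^{1/2}.$$

Each pair contains a cavity leg, so each factor is $\prec\varepsilon$. ∎

**Fluctuations.** The norm of a gradient is the supremum of the derivative along $e$. Applying Eq. (A1) at fixed $\mathbf J$ and then Lemma 2 gives $Y_0\prec1$, $Y_1-\langle Y_1\rangle\prec\varepsilon$, and $\mathsf A-A_k^0\prec\varepsilon$. Lemma 2 gives $Y_2\prec\varepsilon$ directly.

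An odd expression with three legs, all of them cavity legs, has mean zero and a gradient of norm $\prec\varepsilon^2$. Equation (A1) therefore gives

$$\mathsf B,\quad\mathcal D\mathsf A,\quad\mathcal D^2X\ \prec\ \varepsilon^2.\tag{C1}$$

**Taylor remainder.** Equation (10) follows if the third $u$-derivative of $\mathbf v\cdot\boldsymbol\phi[u]$ is $\prec\varepsilon^2$ uniformly in $u$ and $\mathbf v$. This derivative is a sum of trees with three $u$-legs, so it suffices to control these legs at $u\ne0$.

Let $Q[u]=(I-\mathbf{JR}[u])^{-1}\mathbf J\mathbf e_k$ be the vector that such a leg supplies. Then

$$Q[u]-Q[0]=(I-\mathbf{JR}[u])^{-1}\mathbf J\,(\mathbf R[u]-\mathbf R[0])\,Q[0].$$

A bounded $u$ changes $\boldsymbol\eta(t)$ by $O(1)$ in Euclidean norm, so $\|\mathbf R[u]-\mathbf R[0]\|_F\le c$. This matrix is diagonal, with $k$th entry zero. The Euclidean norm of the right-hand side is thus at most a constant times a time integral of $\max_{l\ne k}|Q_l[0]|$, which is $\prec\varepsilon$ and does not depend on $u$. The four-leg bound therefore holds uniformly in $u$. This completes the proof of Property 1. ∎

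## Appendix D: Decoupling (Property 2)

By the Volterra bound, the derivatives of a local function with respect to $X$ and $\mathsf A$ are measures in their time arguments. They are dominated by fixed finite measures, multiplied by a polynomial in the values of $X$ at finitely many times. Since $X\prec1$, pairing such a derivative with an expression preserves the bound on that expression.

Average $\Psi$ over $z_k$ and expand in $\tilde{\mathsf A}=\mathsf A-A_k^0\prec\varepsilon$. This gives

$$\langle\Psi\rangle_{z_k}=\psi(X)+\psi_1(X)\cdot\tilde{\mathsf A}+O_\prec(\varepsilon^2).$$

**Equation (11a).** By Eqs. (A2) and (C1), $\langle\psi_1\cdot\tilde{\mathsf A}\rangle=\langle\psi_1'\cdot\mathcal D\mathsf A\rangle\prec\varepsilon^2$. Next use Eq. (A3) with $\Sigma=\Sigma_k^0=\langle\mathcal DX\rangle$. Another application of Eq. (A2) turns its integrand into $\sqrt\lambda\,\langle\psi'''(X_\lambda)\cdot\mathcal D^2X\rangle$, which is $\prec\varepsilon^2$ by Eq. (C1).

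**Equation (11d).** Since $Y_2\prec\varepsilon$, we may replace $\Psi$ by $\psi(X)$. The variable $Y_2$ is odd, so $\langle\psi Y_2\rangle=\langle\psi'\cdot\mathcal DY_2\rangle$. The expression $\mathcal DY_2$ has four legs, only one of them generic, and Lemma 2 applies.

**Equation (11c).** The product $\langle\Psi\rangle\langle Y_1\rangle$ is given by Eq. (11a). In the covariance of $\Psi$ and $Y_1$, we may again replace $\Psi$ by $\psi$. Since $\mathcal DY_1$ is odd, two applications of Eq. (A2) give

$$\mathrm{Cov}(\psi,Y_1)=\langle\psi''\cdot\mathcal D^2Y_1\rangle\prec\varepsilon^2.$$

**Equation (11b).** Both $Y_0$ and $\mathcal D^2Y_0$ are odd, and $\langle\mathcal DY_0\rangle=\langle XY_0\rangle$. Three applications of Eq. (A2) give

$$\langle\psi Y_0\rangle=\langle\psi'\rangle\cdot\langle XY_0\rangle+\langle\psi'''\cdot\mathcal D^3Y_0\rangle.$$

The last term is $\prec\varepsilon^2$ by Lemma 2. The argument for Eq. (11a), applied to $\psi'$, replaces $\langle\psi'\rangle$ by its Gaussian value.

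It remains to bound the term linear in $\tilde{\mathsf A}$. The covariance identity and the product rule give

$$\langle Y_0\,\psi_1\cdot\tilde{\mathsf A}\rangle=\langle Y_0\,\psi_1'\cdot\mathcal D\mathsf A\rangle+\langle\psi_1\cdot\Gamma(Y_0,\mathsf A)\rangle.$$

The first term is $\prec\varepsilon^2$ by Eq. (C1). Since $\Gamma(Y_0,\mathsf A)$ is odd, the second equals $\langle\psi_1'\cdot\mathcal D\Gamma(Y_0,\mathsf A)\rangle$. This expression has one generic leg and three cavity legs, so it too is $\prec\varepsilon^2$. ∎

## References

[1] D. G. Clark, Linear equivalence of nonlinear recurrent neural networks, arXiv:2604.23489 (2026).

[2] X. Shen and Y. Hu, Covariance spectrum in nonlinear recurrent neural networks, arXiv:2508.05288 (2025).

[3] A. Wakhloo, preprint (2026), cited as described in Ref. [1].

[4] Y. Hu and H. Sompolinsky, PLoS Comput. Biol. **18**, e1010327 (2022).

[5] H. Sompolinsky, A. Crisanti, and H.-J. Sommers, Phys. Rev. Lett. **61**, 259 (1988).

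[6] D. G. Clark, L. F. Abbott, and A. Litwin-Kumar, Phys. Rev. Lett. **131**, 118401 (2023).

[7] D. Martí, N. Brunel, and S. Ostojic, Phys. Rev. E **97**, 062314 (2018).

[8] M. Opper and O. Winther, Phys. Rev. E **64**, 056131 (2001).

[9] V. Dobrosavljević and G. Kotliar, Phys. Rev. Lett. **78**, 3943 (1997).

[10] B. Bravi, P. Sollich, and M. Opper, Extended Plefka expansion for stochastic dynamics, arXiv:1509.07066.

[11] A. El Alaoui and J. Gaitonde, Bounds on the covariance matrix of the Sherrington–Kirkpatrick model, arXiv:2212.02445.

[12] C. Brennecke, A. Schertzer, C. Xu, and H.-T. Yau, The two point function of the SK model without external field at high temperature, arXiv:2212.14476.

[13] I. Nourdin and G. Peccati, *Normal Approximations with Malliavin Calculus* (Cambridge University Press, 2012). The iteration of $\Gamma$ and the interpolation (A3) are taken from this theory.

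[14] S. Aida and D. Stroock, Math. Res. Lett. **1**, 75 (1994).

[15] E. S. Meckes, *The Random Matrix Theory of the Classical Compact Groups* (Cambridge University Press, 2019).

[16] M. Rudelson and R. Vershynin, Electron. Commun. Probab. **18**, no. 82 (2013).
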